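\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\renewcommand{\d}[1]{\,\mathrm{d}#1}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}

\begin{document}
\title{The Optimal Rate of Kinetic Relaxation at a Traffic Junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bhatnagar--Gross--Krook--type approximation of the Lighthill--Whitham--Richards model with an entropy based coupling condition is considered. For arbitrary concave fluxes and initial data of bounded variation, we prove that the $L^1$--error is $O(\sqrt{\epsilon\log(1/\epsilon)})$, where $\epsilon$ is the relaxation time. This holds at a junction with any number of roads and on every finite network. The rate is optimal: an example with quadratic fluxes shows that the logarithm cannot be removed, even for a single initial datum. As a consequence of the estimate, the approximation converges for all bounded data without a non-degeneracy condition on the fluxes.
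\end{abstract}

\maketitle

\section{Introduction}

In macroscopic models of traffic on a road network, the car density on each road solves a scalar conservation law, the Lighthill--Whitham--Richards model (LWR model). The roads interact through coupling conditions at the junctions. Holden and Risebro \cite{HR} defined such a condition by an optimization problem. Another one arises from vanishing viscosity \cite{ACD,CG}. Uniqueness for $L^1$--contractive conditions is treated in \cite{ACD,AKR,FMR}.

Holle \cite{Ho} interpreted the condition of Holden and Risebro as a maximum entropy dissipation problem and embedded it in a class which also contains the vanishing viscosity condition. He approximated the resulting Cauchy problem by the Bhatnagar--Gross--Krook--type model (BGK model) of Perthame and Tadmor \cite{PT}, with a kinetic coupling condition. His main result \cite[Theorem~1]{Ho} states that the kinetic densities converge to the unique solution if the data are integrable and the concave fluxes are not affine on any interval. The proof rests on compactness and gives no rate. Other kinetic approximations at junctions and interfaces are studied in \cite{BV,BK}.

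On the whole space the BGK model satisfies an $O(\sqrt\epsilon)$ error bound for data of bounded variation, see \cite{Om}. The proof by doubling of variables needs a bound on the total variation of the solution, which can fail even at a junction of two roads \cite{ADGG}. For two roads, numerical convergence rates are known for monotone fluxes \cite{BR} and for front tracking \cite{GT}. On networks, Klar and Zhou \cite{KZ} proved error estimates for linear kinetic models. We are not aware of a published rate for the nonlinear problem of \cite{Ho}. In this paper we determine the optimal one.

We consider incoming roads $\Omega_i=(-\infty,0)$, $i=1,\dots,n$, and outgoing roads $\Omega_j=(0,\infty)$, $j=n+1,\dots,n+m$. We write $\pm_h=+$ for incoming and $\pm_h=-$ for outgoing roads. The LWR model is
\begin{equation}\label{eq:LWR}
\partial_t\rho_h+\partial_xf_h(\rho_h)=0\qquad t>0,\ x\in\Omega_h,\ h=1,\dots,n+m.
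\end{equation}
Our assumptions on the fluxes are:
\begin{enumerate}[label={\bf(f.\arabic*)}]
\item\label{f1} $f_h\colon K_h=[a_h,b_h]\to[0,\infty)$ is Lipschitz continuous with constant $L>0$;
\item\label{f2} $f_h$ is concave and $f_h(a_h)=f_h(b_h)=0$.
\end{enumerate}
We fix a point $\sigma_h$ at which $f_h$ attains its maximum $f_h^{\max}$. Demand and supply are $D_h(\rho)=f_h(\min\{\rho,\sigma_h\})$ and $S_h(\rho)=f_h(\max\{\rho,\sigma_h\})$. The coupling condition is described by a curve $\Xi=(\Xi_1,\dots,\Xi_{n+m})$ such that
\begin{enumerate}[label={\bf($\pmb\Xi$)}]
\item\label{Xi} each $\Xi_h\colon[0,1]\to K_h$ is continuous, increasing and surjective.
\end{enumerate}
Monotonicity is always meant in the weak sense. Every choice of convex entropies $\hat\eta_h$ and priority functions in \cite{Ho} gives such a curve, see \cite[Section~7.2]{Ho}. It runs through the states at which all $\hat\eta_h$ have a common subgradient.

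\begin{definition}\label{def:sol}
Let $\cG$ be the set of all $k\in\prod_hK_h$ with $\sum_h\pm_hf_h(k_h)=0$ for which there is $p\in[0,1]$ such that, for all $i$ and $j$,
\[
f_i(k_i)=\min\{D_i(k_i),S_i(\Xi_i(p))\},\qquad f_j(k_j)=\min\{D_j(\Xi_j(p)),S_j(k_j)\}.
\]
A solution to the Cauchy problem with data $\rho_{0,h}\in L^\infty(\Omega_h,K_h)$ is a family of $K_h$--valued entropy solutions $\rho_h\in C([0,\infty),L^1_{\rm loc}(\overline\Omega_h))$ to \eqref{eq:LWR} with $\rho_h(0)=\rho_{0,h}$, whose traces satisfy $\rho(t,0)\in\cG$ for a.e.\ $t>0$.
\end{definition}

The two minima are the Godunov fluxes of the Riemann problems between $k_h$ and $\Xi_h(p)$. The solution of such a problem equals $k_h$ on $\Omega_h$ exactly when this flux is $f_h(k_h)$. Hence $\cG$ is the set of fixed points of the Riemann solver in \cite[Definition~3]{Ho}, and our solutions are those of \cite[Definition~4]{Ho}.

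Let $\chi(\rho)=\chi(\rho,\xi)=\mathbf 1_{\{\xi<\rho\}}$. The BGK model for $g_h^\epsilon(t,x,\xi)\in[0,1]$, $\xi\in K_h$, is
\begin{equation}\label{eq:BGK}
\partial_tg_h^\epsilon+f_h'(\xi)\,\partial_xg_h^\epsilon=\frac{\chi(\rho_h^\epsilon)-g_h^\epsilon}{\epsilon},\qquad
\rho_h^\epsilon=a_h+\int_{K_h}g_h^\epsilon\d\xi,\qquad g_h^\epsilon(0)=\chi(\rho_{0,h}).
\end{equation}
At the junction we require, for some $p(t)\in[0,1]$,
\begin{equation}\label{eq:coupling}
g_h^\epsilon(t,0,\xi)=\chi(\Xi_h(p(t)),\xi)\quad\text{if }\pm_hf_h'(\xi)<0,\qquad
\sum_h\pm_h\int_{K_h}f_h'(\xi)\,g_h^\epsilon(t,0,\xi)\d\xi=0.
\end{equation}
This is the kinetic model of \cite{Ho}, where the unknown is $g_h^\epsilon-\mathbf 1_{\{\xi<0\}}$. We measure the error by
\[
\Err_\epsilon(t)=\sum_h\|g_h^\epsilon(t)-\chi(\rho_h(t))\|_{L^1(\Omega_h\times K_h)}\ \ge\ \sum_h\|\rho_h^\epsilon(t)-\rho_h(t)\|_{L^1(\Omega_h)},
\]
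and we write $\TV(\rho_0)=\sum_h\TV(\rho_{0,h})$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Assume \ref{f1}, \ref{f2} and \ref{Xi}, and let $\rho_{0,h}\in L^\infty(\Omega_h,K_h)$.
\begin{enumerate}[label=(\roman*)]
\item The Cauchy problem has a unique solution $\rho$. As $\epsilon\to0$, we have $g_h^\epsilon\to\chi(\rho_h)$ in $C([0,T],L^1_{\rm loc}(\overline\Omega_h\times K_h))$ for every $T>0$. For integrable data, $\sup_{t\le T}\Err_\epsilon(t)\to0$.
\item There is a constant $C$, depending only on $n$, $m$, $L$ and $\max_h|K_h|$, such that
\begin{equation}\label{eq:rate}
\Err_\epsilon(t)\le C\,\bigl(1+\TV(\rho_0)\bigr)\sqrt{\epsilon\,t\,\log(2+t/\epsilon)}\qquad\text{for all }t,\epsilon>0.
\end{equation}
\end{enumerate}
\end{theorem}

One might expect the rate $\sqrt\epsilon$, as on the whole space. The next result disproves this.

\begin{theorem}\label{thm:sharp}
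There is a junction with $n=m=2$, strictly concave quadratic fluxes and the coupling condition given by $\hat\eta_h(\rho)=\rho^2$, for which the following holds.
\begin{enumerate}[label=(\roman*)]
\item For every sufficiently small $\epsilon$ there are compactly supported data with $\TV(\rho_0)\le9$ and
\[
\sum_h\|\rho_h^\epsilon(1)-\rho_h(1)\|_{L^1(\Omega_h)}\ge\tfrac1{120}\sqrt{\epsilon\log(1/\epsilon)}.
\]
\item Let $o(\epsilon)$ be any positive function with $o(\epsilon)\to0$ as $\epsilon\to0$. There is one compactly supported datum of bounded variation such that, along a sequence $\epsilon\to0$,
\[
\sup_{t\le1}\sum_h\|\rho_h^\epsilon(t)-\rho_h(t)\|_{L^1(\Omega_h)}\ge o(\epsilon)\sqrt{\epsilon\log(1/\epsilon)}.
\]
\end{enumerate}
\end{theorem}

The example satisfies all hypotheses of \cite[Theorem~1]{Ho}. Theorem~\ref{thm:main} does not need the non-degeneracy condition (f.4) or the normalization (f.3) of \cite{Ho}; in particular it covers triangular and trapezoidal fluxes. The constant in \eqref{eq:rate} is independent of the coupling curve. Theorem~\ref{thm:net} in Section~\ref{sec:net} extends the rate to all finite networks.

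The logarithm has a simple origin. Near a critical state, a kinetic boundary layer can store about $\epsilon\log(1/\epsilon)$ cars. An oscillation of the flux with amplitude and period $\delta$ has bounded variation and displaces about $\delta^2$ cars per period. If $\delta^2$ is below the capacity of the layer, the layer absorbs the oscillation. The LWR model instead passes about $\delta$ cars per unit time to other roads.

The upper bound uses several known ideas. On each road we work with cumulative car counts \cite{Ne} and a Lax--Hopf formula with boundary data \cite{LF}, written as a minimum of elementary solutions as in \cite{CB}. Such formulae were combined with queues at a junction in \cite{BN}, and primitives were used for error estimates in \cite{GT}. We also use that free transport is exact in the absence of shocks \cite{Br}. The main new tool is an $L^1$--contraction property with an exponential weight, Lemma~\ref{lem:weight}. The weight is suggested by the Hopf--Cole transformation, and it produces an interaction term of the kind used by Bony \cite{Bo}. It gives an error $O(\epsilon\log(1/\epsilon))$ for the cumulative counts; compare the vanishing viscosity rate for uniformly convex Hamiltonians in \cite{CD}.

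\subsection{Outline of the paper}
Section~\ref{sec:LWR} contains a normal form of the junction problem and the uniqueness proof. The weighted contraction property is derived in Section~\ref{sec:BGK} and applied to a single road in Section~\ref{sec:road}. In Section~\ref{sec:junction} we couple the roads by a queue model and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proven in Section~\ref{sec:example}. General networks are treated in Section~\ref{sec:net}, and Section~\ref{sec:outlook} lists open questions.

\section{The LWR Model at the Junction}\label{sec:LWR}

\subsection{Introductory remarks}
\subsubsection*{A normal form}
We put all roads on $x>0$ by setting
\[
u_h(t,x)=\pm_h\bigl(\rho_h(t,\mp_hx)-\sigma_h\bigr),\qquad F_h(u)=f_h^{\max}-f_h(\sigma_h\pm_hu).
\]
Then $\partial_tu_h+\partial_xF_h(u_h)=0$. The flux $F_h$ is convex on an interval $I_h=[\alpha_h,\beta_h]\ni0$, with $F_h\ge F_h(0)=0$ and $F_h(\alpha_h)=F_h(\beta_h)=f_h^{\max}$. We define
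\begin{gather*}
F_h^\flat(u)=F_h(\min\{u,0\}),\qquad F_h^\sharp(u)=F_h(\max\{u,0\}),\\
\phi_h(p)=F_h^\sharp\bigl(\pm_h(\Xi_h(p)-\sigma_h)\bigr),\qquad\Delta=\sum_h\pm_hf_h^{\max}.
\end{gather*}
In these variables $k\in\cG$ means that, for some $p$,
\begin{equation}\label{eq:germ}
F_h(k_h)=\max\{\phi_h(p),F_h^\flat(k_h)\}\quad\text{for all }h,\qquad\sum_h\pm_hF_h(k_h)=\Delta .
\end{equation}
The function $\phi_i$ increases from $0$ to $f_i^{\max}$, and $\phi_j$ decreases from $f_j^{\max}$ to $0$. Hence, for any $w_h\in[0,f_h^{\max}]$, each of the continuous increasing functions
\begin{equation}\label{eq:ivt}
p\mapsto\sum_h\pm_h\max\{\phi_h(p),w_h\}-\Delta,\qquad p\mapsto\sum_h\pm_h\bigl(\phi_h(p)+w_h\bigr)-\Delta
\end{equation}
is non-positive at $p=0$ and non-negative at $p=1$, and so has a zero.

\subsubsection*{Strong traces}
Let $\Phi_h(u)=\int_0^u|F_h'|=\sgn(u)F_h(u)$. We use the following theorem of Panov \cite{Pa}, see also \cite[Section~2]{AKR}. If $u_h$ is a bounded entropy solution on $\{t>0,x>0\}$, then $\Phi_h(u_h(\cdot,x))$ has an essential limit in $L^1_{\rm loc}(0,\infty)$ as $x\to0$. We write this limit as $\Phi_h(u_h(t,0))$. The condition \eqref{eq:germ} depends only on the values $\Phi_h(k_h)$. The Kru\v zkov entropy flux
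\[
G_h(u,v)=\sgn(u-v)\bigl(F_h(u)-F_h(v)\bigr)
\]
is a continuous function of $(\Phi_h(u),\Phi_h(v))$, so it has a strong trace as well.

\subsection{The coupling condition}
The following lemma is a version of arguments in \cite{ACD,Ho}.

\begin{lemma}\label{lem:germ}
A vector $u\in\prod_hI_h$ belongs to $\cG$ if and only if $\sum_hG_h(u_h,k_h)\le0$ for all $k\in\cG$.
\end{lemma}
\begin{proof}
Let $u,k\in\cG$ have parameters $p$ and $p'$. By symmetry we may assume $p\ge p'$. On an incoming road we claim that $G_i(u_i,k_i)\le F_i(u_i)-F_i(k_i)$. This is an equality if $u_i\ge k_i$. If $u_i<k_i$, we need $F_i(k_i)\le F_i(u_i)$. For $k_i\le0$ this holds by monotonicity, and for $k_i>0$ we have $F_i(k_i)=\phi_i(p')\le\phi_i(p)\le F_i(u_i)$. In the same way $G_j(u_j,k_j)\le F_j(k_j)-F_j(u_j)$. The right-hand sides add up to zero.

Conversely, given $u$, choose $p$ such that the numbers $q_h=\max\{\phi_h(p),F_h^\flat(u_h)\}$ satisfy $\sum_h\pm_hq_h=\Delta$. If $F_h(u_h)=q_h$, let $k_h=u_h$. Otherwise $q_h=\phi_h(p)$, and we choose $k_h\ge0$ with $F_h(k_h)=q_h$. Then $k\in\cG$. Moreover $G_h(u_h,k_h)=|F_h(u_h)-q_h|$, because $F_h$ increases on $[0,\beta_h]$ and $F_h(u_h)\le q_h$ if $u_h<0$. If the sum of these terms is non-positive, then $u=k$.
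\end{proof}

For two solutions $u$ and $v$, Kru\v zkov's inequality $\partial_t|u_h-v_h|+\partial_xG_h(u_h,v_h)\le0$ holds on each road \cite{Kr}. We integrate over a backward cone and sum over $h$. By Lemma~\ref{lem:germ} the terms at $x=0$ have the favourable sign, so
\begin{equation}\label{eq:macrocontr}
\sum_h\|u_h(t)-v_h(t)\|_{L^1(0,R)}\le\sum_h\|u_h(0)-v_h(0)\|_{L^1(0,R+Lt)}.
\end{equation}
In particular, solutions are unique.

\section{The BGK Model}\label{sec:BGK}

By a \emph{road} we now mean the half-line $x>0$ with a convex flux $F$ on $I=[\alpha,\beta]\ni0$, where $\alpha<\beta$, $|F'|\le L$ and $F\ge F(0)=0$. We do not require $F(\alpha)=F(\beta)$, and we use an increasing representative of $F'$. The BGK equation on the road is
\begin{equation}\label{eq:road}
\partial_tg+F'(\xi)\,\partial_xg=\frac{\chi(u^\epsilon)-g}{\epsilon},\qquad u^\epsilon=\alpha+\int_Ig\d\xi.
\end{equation}
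Solutions take values in $[0,1]$, are continuous in time with values in $L^1_{\rm loc}$, and satisfy the equation along almost every characteristic. They obey $\partial_tu^\epsilon+\partial_xJ=0$ with $J=\int_IF'\,(g-\chi(0))\d\xi$.

The \emph{road problem} with data $u_0$ and measurable \emph{inflow} $\hat q(t)\in[0,F(\beta)]$ consists of \eqref{eq:road} and
\[
g(0)=\chi(u_0),\qquad g(t,0,\xi)=\chi(\hat u(t),\xi)\ \text{ if }F'(\xi)>0,\quad\text{where }\hat u\ge0,\ F(\hat u)=\hat q.
\]
Its boundary flux is
\[
q^\epsilon(t)=J(t,0)=\hat q(t)+z(t),\qquad z(t)=\int_{\{F'<0\}}|F'(\xi)|\,\bigl(1-g(t,0,\xi)\bigr)\d\xi\in[0,F(\alpha)].
\]
We replace $g_i^\epsilon$ by $g_i^\epsilon(t,-x,\sigma_i+\xi)$ and $g_j^\epsilon$ by $1-g_j^\epsilon(t,x,\sigma_j-\xi)$. Then \eqref{eq:BGK}--\eqref{eq:coupling} becomes a family of road problems with
\begin{equation}\label{eq:kinjunction}
\hat q_h(t)=\phi_h(p(t)),\qquad\sum_h\pm_hq_h^\epsilon(t)=\Delta.
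\end{equation}
We write $\|\cdot\|_R$ for the norm of $L^1((0,R)\times I)$ and $\|\cdot\|=\|\cdot\|_\infty$ for the one of $L^1((0,\infty)\times I)$. For families these norms are summed over $h$. Note that $\|\chi(u)-\chi(v)\|_R=\|u-v\|_{L^1(0,R)}$.

\subsection{A weighted \texorpdfstring{$L^1$}{L1}--contraction property}
We set
\[
\kappa=2L\,|I|\,\epsilon.
\]

\begin{lemma}\label{lem:weight}
Let $g$ and $\bar g$ solve \eqref{eq:road} for $t_0<t<t_1$. Let $V$ be Lipschitz continuous with $\partial_xV=\int(\bar g-g)\d\xi$ and $\partial_tV=-\int F'\,(\bar g-g)\d\xi$. Define
\[
A=\int_I(\bar g-g)^+\d\xi,\qquad J_A=\int_IF'\,(\bar g-g)^+\d\xi,\qquad Z=e^{\lambda V},
\]
where $|\lambda|\le1/\kappa$. Then $\partial_t(ZA)+\partial_x(ZJ_A)\le0$, and for $R\ge0$
\begin{equation}\label{eq:weight}
\int_0^RZA\,(t_1,x)\d x\le\int_0^{R+L(t_1-t_0)}ZA\,(t_0,x)\d x+\int_{t_0}^{t_1}ZJ_A\,(t,0)\d t.
\end{equation}
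\end{lemma}
\begin{proof}
Define $B$ and $J_B$ in the same way with $(g-\bar g)^+$, and let $\bar u^\epsilon$ be the density of $\bar g$. Along characteristics,
\[
\epsilon\,(\partial_t+F'\partial_x)(\bar g-g)^+\le\bigl(\chi(\bar u^\epsilon)-\chi(u^\epsilon)\bigr)^+-(\bar g-g)^+.
\]
Since $\bar u^\epsilon-u^\epsilon=A-B$, integration in $\xi$ gives
\[
\epsilon\,(\partial_tA+\partial_xJ_A)\le(A-B)^+-A=-\min\{A,B\}.
\]
From $\partial_xV=A-B$ and $\partial_tV=J_B-J_A$ we get $A\,\partial_tZ+J_A\,\partial_xZ=\lambda Z\,(AJ_B-BJ_A)$. Moreover
\[
|AJ_B-BJ_A|\le2L\,AB\le2L\,|I|\min\{A,B\}.
\]
This proves the differential inequality. We obtain \eqref{eq:weight} by integrating over a backward cone and using $|J_A|\le LA$.
\end{proof}

For $\lambda=0$ we recover the comparison principle, the local $L^1$--contraction property and the finite speed of propagation. In particular, if $g$ and $\bar g$ have the same inflow and boundary fluxes $q^\epsilon$ and $\bar q^\epsilon$, then
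\begin{equation}\label{eq:outflow}
\|(g-\bar g)(t_1)\|+\int_{t_0}^{t_1}|q^\epsilon-\bar q^\epsilon|\d t\le\|(g-\bar g)(t_0)\|.
\end{equation}

\subsection{Well-posedness and time regularity}
For a road with data $u_0$ we define
\[
\Lambda(u_0)=\TV(\Phi(u_0))+\max F,\qquad\Phi(u)=\sgn(u)F(u).
\]
At a junction, $\Lambda(u_0)$ is the sum of these numbers over all roads.

\begin{proposition}\label{prop:wp}
The road problem and the junction problem \eqref{eq:kinjunction} have unique solutions. Furthermore:
\begin{enumerate}[label=(\roman*)]
\item Let $g$ solve the junction problem. Let $\gamma_h$ solve road problems with inflows $\phi_h(\pi(t))$ and boundary fluxes $\bar q_h^\epsilon$, and put $\mu=\sum_h\pm_h\bar q_h^\epsilon-\Delta$. Then
\begin{gather}
\sum_h\int_{I_h}F_h'\,|g_h-\gamma_h|(t,0,\xi)\d\xi\le|\mu(t)|,\label{eq:bdry}\\
\|(g-\gamma)(t)\|_R\le\|(g-\gamma)(0)\|_{R+Lt}+\|\mu\|_{L^1(0,t)}.\label{eq:defect}
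\end{gather}
\item For the junction problem, and for the road problem with $\hat q=0$, we have
\[
\|g(t+\tau)-g(t)\|\le\Lambda(u_0)\,\tau\qquad\text{for all }t,\tau\ge0.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\vartheta\in\{-1,1\}$ satisfy $\vartheta\,(p-\pi)\ge0$. We split $\bar q_h^\epsilon=\phi_h(\pi)+\bar z_h$. The $h$-th term in \eqref{eq:bdry} is at most
\[
|\phi_h(p)-\phi_h(\pi)|-|z_h-\bar z_h|\le\pm_h\vartheta\,(q_h^\epsilon-\bar q_h^\epsilon),
\]
and the right-hand sides add up to $-\vartheta\mu$. This gives \eqref{eq:bdry}. Then \eqref{eq:defect} and uniqueness follow from Lemma~\ref{lem:weight} with $\lambda=0$.

Existence is obtained as in \cite[Theorem~4]{Ho}. We freeze the density in the relaxation term and solve along the characteristics with $F_h'\le0$, which determines $z_h$. We take for $p(t)$ the smallest zero of the second function in \eqref{eq:ivt} with $w_h=z_h(t)$, and solve along the remaining characteristics. By \eqref{eq:bdry}, the map from the frozen density to the new one is a contraction with constant $1-e^{-T/\epsilon}$ in the norm $\sup_{t\le T}\sum_h\|\cdot\|_{L^1(0,R-Lt)}$, for all $T$ and $R>LT$.

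To prove (ii), let $g^*$ solve the free transport equation with the initial and boundary values of $g$. The coarea formula gives $\int|F'(\xi)|\TV(\chi(u_0,\xi))\d\xi=\TV(\Phi(u_0))$, and the region $x<F'(\xi)t$ has measure $tF(\beta)$. Hence $\|g^*(t)-g(0)\|\le\Lambda(u_0)t$. Since $\int|\chi(u^\epsilon)-g|\d\xi\le2\int|g-g(0)|\d\xi$, Duhamel's formula and Gronwall's lemma on backward cones yield $\|g(t)-g(0)\|\le\Lambda(u_0)\,t\,e^{2t/\epsilon}$. Both problems in (ii) are autonomous and contractive. Therefore $\|g(t+\tau)-g(t)\|\le N\|g(\tau/N)-g(0)\|$ for every $N\in\mathbb N$, and we let $N\to\infty$.
\end{proof}

\section{Error Estimates on a Single Road}\label{sec:road}

In this section $g$ solves a road problem. We fix $T>0$ and put
\[
\cE=6\kappa\log(2+T/\epsilon)\ge\kappa.
\]

\subsection{Cumulative counts}
Let $U_0$, $\hat Q$ and $Q^\epsilon$ be the primitives of $u_0$, $\hat q$ and $q^\epsilon$ which vanish at $0$. The \emph{potential} of $g$ is
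\[
U^\epsilon(t,x)=\int_0^xu^\epsilon(t,y)\d y-Q^\epsilon(t).
\]
It satisfies $\partial_xU^\epsilon=u^\epsilon$ and $\partial_tU^\epsilon=-J$. For $t\ge0$ and $x\in\mathbb R$ we define
\[
c(t,x)=\max_{k\in I}\bigl(kx-tF(k)\bigr).
\]
This function is non-negative, subadditive, positively homogeneous and decreasing in $t$, and $c(t,0)=0$. The Lax--Hopf formula leads to the following functions, which do not depend on $\epsilon$:
\begin{align}
W(t)&=\max_{y\ge0}Y_t(y),\qquad Y_t(y)=-U_0(y)-c(t,-y),\nonumber\\
Q(t)&=\hat Q(t)+\max_{0\le s\le t}\bigl(W(s)-\hat Q(s)\bigr),\label{eq:Q}\\
U(t,x)&=\min\Bigl\{\min_{y\ge0}\bigl[U_0(y)+c(t,x-y)\bigr],\ \min_{0\le s\le t}\bigl[-Q(s)+c(t-s,x)\bigr]\Bigr\}.\label{eq:U}
\end{align}
The extrema in $y$ are attained, because the functions involved are monotone for large $y$. We have $W(0)=0$ and $0\le W'\le\max F\le L|I|$. Note that $W$ is independent of the inflow, and that $Q=W$ if $\hat q=0$.

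\begin{proposition}\label{prop:count}
For all $t\le T$ and $x\ge0$ we have
\[
0\le Q^\epsilon(t)-Q(t)\le\cE,\qquad0\le U(t,x)-U^\epsilon(t,x)\le\cE.
\]
In addition,
\begin{equation}\label{eq:z}
\int_0^te^{Q^\epsilon(s)/\kappa}\,z(s)\d s\le\int_0^{Lt}e^{Y_t(y)/\kappa}\,\bigl(Y_t'(y)\bigr)^+\d y.
\end{equation}
\end{proposition}
\begin{proof}
\step1 If $v$ is a subgradient of $F$ at $u^\epsilon$, then $J-F(u^\epsilon)=\int(F'-v)(g-\chi(u^\epsilon))\d\xi\ge0$. Hence $\partial_tU^\epsilon+F(\partial_xU^\epsilon)\le0$ almost everywhere. Integration along segments gives
\[
U^\epsilon(t,x)\le U^\epsilon(s,y)+c(t-s,x-y)\qquad\text{for }s\le t\text{ and }x,y\ge0.
\]
In particular $Q^\epsilon\ge W$. As $Q^\epsilon-\hat Q$ is increasing, we obtain $Q^\epsilon\ge Q$, and then $U^\epsilon\le U$.

\step2 Fix $t\le T$ and $X\ge0$. For $s\le t$ consider the compression wave which focuses at $(t,X)$,
\[
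\bar g(s,x,\xi)=\mathbf 1_{\{x+F'(\xi)(t-s)<X\}},\qquad\bar U(s,x)=-c(t-s,X-x).
\]
The function $\bar g$ solves the free transport equation and equals $\chi(\partial_x\bar U)$ almost everywhere, and $\partial_s\bar U=-F(\partial_x\bar U)$. So $\bar g$ solves \eqref{eq:road}, and Lemma~\ref{lem:weight} applies with $V=\bar U-U^\epsilon$ and $\lambda=1/\kappa$.

For $X=0$ we have $V(s,0)=Q^\epsilon(s)$, $J_A(s,0)=-z(s)$, $V(0,\cdot)=Y_t$ and $A(0,\cdot)=(Y_t')^+$. Thus \eqref{eq:weight} with $R=0$ is \eqref{eq:z}.

\step3 Let $M=Q^\epsilon-W$. The right-hand side of \eqref{eq:z} is at most $L|I|Te^{W(t)/\kappa}$. For $t-\epsilon\le s\le t$ we have $W(t)\le W(s)+\kappa/2$. Therefore the integral of $e^{M/\kappa}z$ over any subinterval of $[0,T]$ of length at most $\epsilon$ is bounded by $e^{1/2}L|I|T\le\kappa T/\epsilon$. Summing up,
\[
\int_0^Te^{M/\kappa}z\d s\le\kappa\,(1+T/\epsilon)^2.
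\]
With $M_*=2\kappa\log(1+T/\epsilon)$, the integral of $z$ over $\{M>M_*\}\cap[0,T]$ is thus at most $\kappa$. Given $t\le T$, let $s\le t$ be the last time with $M(s)\le M_*$. Then
\[
Q^\epsilon(t)\le W(s)+M_*+\hat Q(t)-\hat Q(s)+\kappa\le Q(t)+\cE_0,\qquad\cE_0=4\kappa\log(2+T/\epsilon).
\]

\step4 We return to Step~2 with general $X$. By \eqref{eq:U} and Step~3, the weight satisfies
\[
Z\le Z_*=\exp\bigl((\cE_0-U(t,X))/\kappa\bigr)\qquad\text{on }\{s=0\}\cup\{x=0\}.
\]
For $x<X-Lt$ we have $\bar g=1$ and hence $ZA=\kappa\,\partial_xZ$. Elsewhere we use $A\le|I|$ and $|J_A|\le L|I|$. Then \eqref{eq:weight} gives
\[
\int_0^XZA\,(t,x)\d x\le\bigl(\kappa+2L|I|t+L|I|t\bigr)Z_*.
\]
Since $\kappa\,\partial_xZ\le ZA$, it follows that
\[
e^{-U^\epsilon(t,X)/\kappa}=Z(t,X)\le\Bigl(2+\frac{3t}{2\epsilon}\Bigr)Z_*\le(2+T/\epsilon)^2Z_*.
\]
This is $U^\epsilon(t,X)\ge U(t,X)-\cE$.
\end{proof}

\subsection{The density}
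We say that a function has $\nu$ \emph{increasing pieces} if its domain can be divided into at most $\nu$ intervals on each of which it is increasing.

\begin{proposition}\label{prop:density}
Let $u_0$ have $\nu_0$ increasing pieces, and let $\hat q$ be a step function with $\nu_1$ steps on $[0,T]$. Then $v=\partial_xU(T,\cdot)$ has $\nu_0+\nu_1$ increasing pieces, and
\[
\|g(T)-\chi(v)\|\le9(\nu_0+\nu_1)\,\cE.
\]
\end{proposition}
\begin{proof}
\step1 Let $r\le T$ be the last time with $Q(r)=W(r)$. By \eqref{eq:Q}, $Q-\hat Q$ is constant on $[r,T]$. We claim that the times $s\le r$ can be omitted from the formula for $U(T,x)$. For $x,y\ge0$ and $s\le T$ we have
\[
c(T,x-y)\le c(r,-y)+c(T-s,x).
\]
Indeed, if the maximizer $k$ on the left is non-negative, the left-hand side is at most $kx-(T-s)F(k)$; otherwise it is at most $-ky-rF(k)$. Choose $y$ with $W(r)=Y_r(y)$. For $s\le r$ we have $Q(s)\le W(r)$, and so $-Q(s)+c(T-s,x)\ge U_0(y)+c(T,x-y)$. This proves the claim.

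Consequently $U(T,\cdot)$ is the minimum of at most $\nu_0+\nu_1$ functions $\bar U(T,\cdot)$ of the following two types. Each is defined for $t\ge t_0$ and satisfies $\bar U\ge U$.
\begin{enumerate}[label=(\alph*)]
\item For an increasing piece $(y_1,y_2)$ of $u_0$, let $t_0=0$ and
\[
\bar U(t,x)=\min_{y_1\le y\le y_2}\bigl[U_0(y)+c(t,x-y)\bigr].
\]
\item For a step $(s_1,s_2)$ of $\hat q|_{(r,T)}$, on which $\hat q=F(k)$ with $k\ge0$, let $t_0=s_1$ and
\[
\bar U(t,x)=\min_{s_1\le s\le\min\{t,s_2\}}\bigl[-Q(s)+c(t-s,x)\bigr].
\]
\end{enumerate}

\step2 Up to an additive constant, each $\bar U$ is the function \eqref{eq:U} of another road problem, which starts at $t_0$. In case (a), the inflow is zero and the data $\bar u_0$ equal $\alpha$ for $x<y_1$, $u_0$ on $(y_1,y_2)$ and $\beta$ for $x>y_2$. In case (b), the data are constant equal to $\beta$, and the inflow is $F(k)$ up to time $s_2$ and zero afterwards; the corresponding $W$ vanishes. Both statements follow from Step~1, the subadditivity and monotonicity of $c$, and $c(0,y)=\max\{\alpha y,\beta y\}$.

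Let $\bar g$ solve the free transport equation with these initial and boundary values. In case (a), $\bar g=\chi(\bar u_0(x-F'(\xi)t),\xi)$. In case (b), $\bar g=1$ if $F'(\xi)\le0$. For $F'(\xi)>0$ it is the indicator function of the set where $t-x/F'(\xi)<s_1$, or where $t-x/F'(\xi)<s_2$ and $\xi<k$. In both cases $\bar g$ takes only the values $0$ and $1$, decreases in $\xi$ and increases in $x$. So $\bar g=\chi(\bar u)$ with $\bar u$ increasing in $x$, and $\bar g$ solves its road problem for every $\epsilon$. Letting $\epsilon\to0$ in Proposition~\ref{prop:count}, we see that $\bar U$ is the potential of $\bar g$, up to a constant.

List first the functions of type (b), from the latest step to the earliest, and then those of type (a), from left to right. By the comparison principle, $\bar u(T,\cdot)$ decreases along this list. Hence the first index which attains the minimum $U(T,x)$ is an increasing function of $x$. This divides $(0,\infty)$ into at most $\nu_0+\nu_1$ intervals. On each of them $U(T,\cdot)=\bar U(T,\cdot)$ and $v=\bar u(T,\cdot)$ for one member of the list.

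\step3 Fix one member, and apply Lemma~\ref{lem:weight} with $V=\bar U-U^\epsilon\ge0$ and $\lambda=-1/\cE$. Then $0<Z\le1$. At $x=0$ we have $\bar g\le g$ for $F'(\xi)>0$, so $J_A\le0$. At time $t_0$ we have $\bar g\le g$ to the left of some point and $\bar g=1$ to the right of it; the point is $y_2$ in case (a) and $0$ in case (b). Thus $ZA$ vanishes on the left and equals $-\cE\,\partial_xZ$ on the right. By \eqref{eq:weight}, $\int_0^RZA\,(T,x)\d x\le\cE$. Since $\int|\bar g-g|\d\xi=2A-\partial_xV$, we get at time $T$
\[
\int_0^RZ\int_I|\bar g-g|\d\xi\d x\le2\cE+\cE\bigl(Z(T,R)-Z(T,0)\bigr)\le3\cE\qquad\text{for all }R.
\]
On the interval where $U(T,\cdot)=\bar U(T,\cdot)$, Proposition~\ref{prop:count} gives $V\le\cE$, that is $Z\ge1/e$. This interval therefore contributes at most $3e\,\cE\le9\cE$ to the error.
\end{proof}

\subsection{The boundary flux}

\begin{proposition}\label{prop:flux}
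Let $\Lambda=\Lambda(u_0)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item We have $\TV(W')\le\Lambda$.
\item Let $[0,T]$ be divided into $\nu$ intervals of length at most $\tau_0$. Let $\tilde Q$ be continuous with $|\tilde Q-Q|\le\omega$. Assume that on each interval $\hat q$ and $\tilde q=\tilde Q'$ are constant, and that either $\tilde q=\hat q$ or $Q-W\le2\omega$ on the whole interval. Then
\[
\|q^\epsilon-\tilde q\|_{L^1(0,T)}\le10\,\nu\,(\cE+2\omega)+2\Lambda\tau_0.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g^0$ solve the road problem with data $u_0$ and zero inflow. Denote its boundary flux by $q^0$ and the primitive of $q^0$ by $Q^0$. By \eqref{eq:outflow} and Proposition~\ref{prop:wp}, the function $N_\tau(t)=\|g^0(t+\tau)-g^0(t)\|$ is decreasing, and
\[
\int_0^\infty|q^0(t+\tau)-q^0(t)|\d t\le N_\tau(0)\le\Lambda\tau.
\]
So $\TV(q^0)\le\Lambda$. By Proposition~\ref{prop:count}, $Q^0\to W$ locally uniformly as $\epsilon\to0$, and (i) follows.

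For (ii), put $d=\cE+2\omega$ and let $(t',t'')$ be one of the intervals. Since $|Q^\epsilon-\tilde Q|\le d$,
\begin{equation}\label{eq:mean}
\Bigl|\int_{t'}^{t''}(q^\epsilon-\tilde q)\d t\Bigr|\le2d.
\end{equation}
If $\tilde q=\hat q$, the integrand is $z\ge0$, and the interval contributes at most $2d$.

In the other case we use $g\ge g^0$ and the conservation of mass. On $[t',t'']$ they give
\[
\|g(t)-g^0(t)\|=Q^\epsilon(t)-Q^0(t)\le Q^\epsilon(t)-W(t)\le d.
\]
The inflow is constant on the interval, so \eqref{eq:outflow} applies to $g$ and $g(\cdot+\tau)$. For $0<\tau<\ell=t''-t'$ we obtain
\[
\int_{t'}^{t''-\tau}|q^\epsilon(t+\tau)-q^\epsilon(t)|\d t\le N_\tau(t')-N_\tau(t''-\tau)+4d\le N_\tau(t')-N_\tau(t'')+4d.
\]
The $L^1(t',t'')$--distance of $q^\epsilon$ from its mean value is at most $2/\ell$ times the integral of the left-hand side over $\tau\in(0,\ell)$. Together with \eqref{eq:mean} and $1/\ell\le1/\tau$, this gives
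\[
\int_{t'}^{t''}|q^\epsilon-\tilde q|\d t\le10d+2\int_0^{\tau_0}\frac{N_\tau(t')-N_\tau(t'')}{\tau}\d\tau.
\]
The differences are non-negative, and their sum over all intervals is at most $N_\tau(0)\le\Lambda\tau$.
\end{proof}

\section{Convergence at the Junction}\label{sec:junction}

\subsection{A queue model}
Formula \eqref{eq:Q} is a Skorokhod reflection: $Q-W$ is the length of a point queue with arrival rate $\hat q$ and service rate $W'$. We now solve the junction problem for such queues when the service rates are constant.

\begin{lemma}\label{lem:queue}
Let $w_h\in[0,f_h^{\max}]$ and $M_h(t_0)\ge0$ be given. Any interval $[t_0,t_1]$ can be divided into at most $2^n(m+1)$ subintervals such that the following holds. There are functions $\pi$ and $\tilde q_h$, constant on each subinterval, and continuous functions $M_h\ge0$ with
\[
M_h'=\tilde q_h-w_h,\qquad\tilde q_h\ge\phi_h(\pi),\qquad\sum_h\pm_h\tilde q_h=\Delta.
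\]
For each $h$ and each subinterval, either $\tilde q_h=\phi_h(\pi)$ or $M_h\equiv0$ there.
\end{lemma}
\begin{proof}
Let $E$ be the set of roads with $M_h=0$ at the current time. Put $q_h^E(p)=\max\{\phi_h(p),w_h\}$ for $h\in E$ and $q_h^E(p)=\phi_h(p)$ otherwise. By \eqref{eq:ivt}, the increasing function $\Theta_E=\sum_h\pm_hq_h^E-\Delta$ has a zero $\pi$. We keep $\pi$ and $\tilde q_h=q_h^E(\pi)$ until some queue $M_h$ with $h\notin E$ is emptied. We call this an event, and we restart the construction there. It remains to count the events.

Let $H$ be the set of roads emptied at an event, and let $E'$ be the new set of empty queues. We have $\phi_h(\pi)<w_h$ for $h\in H$. A road leaves $E$ only if $\phi_h(\pi)>w_h$, and this does not change the value of $q_h^E(\pi)$. Thus
\[
\Theta_{E'}(\pi)=\sum_{h\in H}\pm_h\bigl(w_h-\phi_h(\pi)\bigr).
\]
It follows that $\pi$ increases at every event at which only outgoing roads are emptied.

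Let $N(r)$ be the supremum of the lengths of finite runs of consecutive events in which at most $r$ different incoming roads are emptied. If $r=0$, then $\pi$ increases along the run. An outgoing road which has been emptied keeps $\phi_j(\pi)<w_j$ and stays empty. Hence $N(0)\le m$.

Now consider a run in which $r\ge1$ incoming roads are emptied. The sets $P_i=\{p\,|\,\phi_i(p)<w_i\}$ are initial segments of $[0,1]$. Let $i_*$ be one of the $r$ roads whose set is largest. We claim that $i_*$ is emptied only once. To be refilled after being emptied, it needs $\pi\notin P_{i_*}$. At such a time none of the $r$ queues decreases. The next event of the run then involves only outgoing roads, so $\pi$ increases and remains outside $P_{i_*}$. By induction no incoming road is emptied in the rest of the run, which proves the claim. Removing the event of $i_*$ leaves two runs with at most $r-1$ incoming roads each. Hence $N(r)\le2N(r-1)+1$, and $N(n)+1\le2^n(m+1)$.
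\end{proof}

In the rest of this section, $C$ depends only on $n$, $m$, $L$ and $\max_h|K_h|$.

\begin{proposition}\label{prop:key}
Let $g^\epsilon$ solve the junction problem with data $u_0$, where $\Lambda=\Lambda(u_0)<\infty$. Let $T>0$, and let $v_{0,h}\colon(0,\infty)\to I_h$ have $\nu$ increasing pieces. Then there are functions $v_h$ with $C\nu$ increasing pieces, independent of $\epsilon$, such that for all $\epsilon,R>0$
\[
\|g^\epsilon(T)-\chi(v)\|_R\le\|\chi(u_0)-\chi(v_0)\|_{R+LT}+C\Bigl(\nu\,\epsilon\log(2+T/\epsilon)+\frac{\Lambda T}{\nu}\Bigr).
\]
\end{proposition}
\begin{proof}
Let $W_h$ be the functions of Section~\ref{sec:road} for the data $u_{0,h}$. By Proposition~\ref{prop:flux}(i), we can divide $[0,T]$ into at most $2\nu$ intervals of length at most $T/\nu$, in the interior of which every $W_h'$ has variation at most $\Lambda/\nu$. The piecewise affine interpolants $\tilde W_h$ have slopes in $[0,f_h^{\max}]$, and
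\[
|W_h-\tilde W_h|\le\omega=\Lambda T/\nu^2.
\]
We apply Lemma~\ref{lem:queue} successively on these intervals, with $w_h=\tilde W_h'$ and $M_h(0)=0$. This gives step functions $\pi$ and $\tilde q_h$ with at most $C\nu$ steps, independent of $\epsilon$.

Let $\hat q_h=\phi_h(\pi)$ and $\tilde Q_h=\tilde W_h+M_h$. The function $\tilde Q_h-\hat Q_h$ is increasing, vanishes at $0$, dominates $\tilde W_h-\hat Q_h$, and grows only where the two are equal. So it is the running maximum of $\tilde W_h-\hat Q_h$. Comparing with \eqref{eq:Q}, we get $|\tilde Q_h-Q_h|\le\omega$, and $Q_h-W_h\le2\omega$ wherever $M_h=0$.

Let $\gamma_h$ solve the road problem with data $u_{0,h}$ and inflow $\hat q_h$. We apply Proposition~\ref{prop:flux}(ii) to each $\gamma_h$. Since $\sum_h\pm_h\tilde q_h=\Delta$, the defect $\mu$ in Proposition~\ref{prop:wp} satisfies
\[
\|\mu\|_{L^1(0,T)}\le C\bigl(\nu\,\epsilon\log(2+T/\epsilon)+\Lambda T/\nu\bigr).
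\]
By \eqref{eq:defect}, the same bound holds for $\|(g^\epsilon-\gamma)(T)\|$.

Finally, let $\gamma_h'$ solve the road problem with data $v_{0,h}$ and the same inflow. Then $\|(\gamma-\gamma')(T)\|_R\le\|\chi(u_0)-\chi(v_0)\|_{R+LT}$, and Proposition~\ref{prop:density} applied to $\gamma_h'$ provides $v_h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Uniqueness was shown in \eqref{eq:macrocontr}. In Steps~1--3 we assume $\TV(\rho_0)<\infty$, so that $\Lambda(u_0)\le C(1+\TV(\rho_0))$. We fix $T>0$ and $\nu\in\mathbb N$, and abbreviate
\[
\mathcal R=\nu\,\epsilon\log(2+T/\epsilon)+T/\nu.
\]

\step1 \emph{The region $x<LT$.} On $(0,2LT)$ we approximate $u_{0,h}$ by its averages over $\nu$ equal intervals, and we extend the last value to infinity. The error in $L^1(0,2LT)$ is at most $2LT\TV(u_{0,h})/\nu$. Proposition~\ref{prop:key} gives functions $v_h$, independent of $\epsilon$, with
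\[
\|g^\epsilon(T)-\chi(v)\|_{LT}\le C\,(1+\TV(\rho_0))\,\mathcal R.
\]

\step2 \emph{The region $x>LT$.} Fix a road $h$ and $l\ge1$. Put $B_l=(lLT,(l+1)LT)$ and $B_l^*=((l-1)LT,(l+2)LT)$, and let $\vartheta_l$ be the variation of $u_{0,h}$ on $B_l^*$. If $\vartheta_l=0$, then $g_h^\epsilon(T)=\chi(u_{0,h})$ on $B_l$. Otherwise the values of $u_{0,h}$ on $B_l^*$ lie in an interval $I'\subset I_h$ with $0<|I'|\le\vartheta_l$.

Consider the road $x>(l-1)LT$ with the flux $F_h|_{I'}$, translated so that its minimum is $0$ and is attained at $0$. We take zero inflow and, as data, the averages of $u_{0,h}$ over $\nu$ equal parts of $B_l^*$, with the last value extended to infinity. The solution, extended by $1$ for $\xi$ below $I'$ and by $0$ above $I'$, solves the BGK equation for $F_h$. We compare it with $g_h^\epsilon$ on the backward cone of $B_l$ and apply Proposition~\ref{prop:density}, in which now $\kappa\le2L\vartheta_l\epsilon$. This gives a function $v_h$ on $B_l$, independent of $\epsilon$, with
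\[
\|g_h^\epsilon(T)-\chi(v_h)\|_{L^1(B_l\times I_h)}\le C\,\vartheta_l\,\mathcal R.
\]
Note that $\sum_l\vartheta_l\le3\TV(u_{0,h})$.

\step3 \emph{The rate.} For each $\nu$ we have found $v=v^\nu$, independent of $\epsilon$, with
\[
\|g^\epsilon(T)-\chi(v^\nu)\|\le C\,(1+\TV(\rho_0))\,\mathcal R.
\]
Since $\nu$ is arbitrary, $g^\epsilon(T)$ is a Cauchy family as $\epsilon\to0$. Its limit is within $C(1+\TV(\rho_0))T/\nu$ of $\chi(v^\nu)$ for every $\nu$, so it has the form $\chi(u(T))$, and
\[
\|g^\epsilon(T)-\chi(u(T))\|\le C\,(1+\TV(\rho_0))\,\mathcal R.
\]
For $T\ge2\epsilon$ we have $T\ge\epsilon\log(2+T/\epsilon)$, and we choose $\nu=\bigl\lceil\sqrt{T/(\epsilon\log(2+T/\epsilon))}\,\bigr\rceil$. For $T<2\epsilon$, Proposition~\ref{prop:wp}(ii) bounds the error by $2\Lambda(u_0)T$. In both cases we obtain \eqref{eq:rate}, with $u$ in the role of the solution.

Bounded data are limits in $L^1_{\rm loc}$ of data of bounded variation, and integrable data are such limits in $L^1$. By \eqref{eq:defect} with $\mu=0$, the convergence statements in (i) follow, with a limit $u\in C([0,\infty),L^1_{\rm loc})$.

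\step4 \emph{Identification of the limit.} We apply Lemma~\ref{lem:weight} with $\lambda=0$ to $g_h^\epsilon$ and a constant equilibrium, in both orders, and let $\epsilon\to0$. This gives Kru\v zkov's entropy inequalities for $u_h$.

Let $k\in\cG$ have the parameter $p$, and let $\gamma_h$ solve the road problem with constant data $k_h$ and constant inflow $\phi_h(p)$. We have $c(t,x)\ge k_hx-tF_h(k_h)$, with equality if $x/t$ is a subgradient of $F_h$ at $k_h$. With \eqref{eq:germ} this gives
\[
W_h(t)=tF_h^\flat(k_h),\qquad Q_h(t)=tF_h(k_h),\qquad U_h(t,x)=k_hx-tF_h(k_h).
\]
By Proposition~\ref{prop:density}, $\gamma_h\to\chi(k_h)$ as $\epsilon\to0$. Proposition~\ref{prop:flux}(ii) applies with $\tilde Q=Q_h$, $\omega=0$ and an arbitrarily fine partition. Hence the boundary flux of $\gamma_h$ tends to $F_h(k_h)$, and $\mu\to0$ in $L^1(0,T)$.

Let $\varphi\ge0$ be Lipschitz continuous with compact support in $(0,\infty)\times[0,\infty)$. Lemma~\ref{lem:weight} and \eqref{eq:bdry} give
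\[
\sum_h\iiint|g_h^\epsilon-\gamma_h|\,(\partial_t\varphi+F_h'\,\partial_x\varphi)\d\xi\d x\d t\ge-\int\varphi(t,0)\,|\mu(t)|\d t.
\]
In the limit,
\[
\sum_h\iint|u_h-k_h|\,\partial_t\varphi+G_h(u_h,k_h)\,\partial_x\varphi\d x\d t\ge0.
\]
We take $\varphi=\psi(t)(1-x/r)^+$ and let $r\to0$. This shows $\sum_hG_h(u_h(t,0),k_h)\le0$ for a.e.\ $t$. Using a countable dense subset of $\cG$, we can choose the null set independently of $k$. By Lemma~\ref{lem:germ}, $u(t,0)\in\cG$ for a.e.\ $t$.\qed

\section{An Example for the Optimality of the Rate}\label{sec:example}

In this section we prove Theorem~\ref{thm:sharp}. Roads $1,2$ are incoming and roads $3,4$ are outgoing, with
\[
f_1=\rho(4-\rho),\qquad f_2=\rho(6-\rho),\qquad f_3=2\rho(4-\rho),\qquad f_4=5\rho(2-\rho)
\]
on the intervals between their zeros. The entropies $\hat\eta_h=\rho^2$ give $\Xi_h(p)=\min\{p,b_h\}$, where we let $p$ run through $[0,6]$. In the normal form we have $\Delta=0$, $F_1=F_2=u^2$, $F_3=2u^2$, $F_4=5u^2$ and
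\[
\phi_1=\bigl((\min\{p,4\}-2)^+\bigr)^2,\quad\phi_2=\bigl((p-3)^+\bigr)^2,\quad\phi_3=2\bigl((2-p)^+\bigr)^2,\quad\phi_4=5\bigl((1-p)^+\bigr)^2.
\]

\subsection{The macroscopic solution}
Fix $\theta\in(0,1]$, and let $\epsilon$ be small depending on $\theta$. We define $\delta>0$, $\bar w$, $\zeta$ and $w$ by
\[
\delta^2=\frac{\theta}{128}\,\epsilon\log\frac1\epsilon,\qquad\bar w=(1+\sqrt\delta)^2,\qquad\zeta(t)=\sin\frac{\theta\min\{t,1\}}{\delta}-\frac12,\qquad w=\bar w+\delta\zeta.
\]
Then $1\le w\le1+4\sqrt\delta$, $\bar w<2$ and $|w'|\le\theta$.

On road $4$ we assign the value $-\sqrt{w(r)/5}$ to the characteristic $x=2\sqrt{5w(r)}\,(r-t)$, $0\le t\le r$. Since $\partial_rx\ge\sqrt5$, this defines a negative Lipschitz solution $u_4^*$ with boundary flux $w$. The variation of $u_4^*(0,\cdot)$ is at most $\theta$. We choose the data
\[
u_{0,1}\equiv k=-1-\sqrt\delta,\qquad u_{0,2}\equiv u_{0,3}\equiv0,\qquad u_{0,4}=u_4^*(0,\cdot).
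\]
The solution is $u_1\equiv k$ and $u_4=u_4^*$, while $u_2$ and $u_3$ are the non-negative entropy solutions of the Dirichlet problems \cite{BLN} with boundary fluxes $\delta\zeta^+$ and $\delta(-\zeta)^+$. Indeed, \eqref{eq:germ} holds with $p=3+\sqrt{\delta\zeta}$ where $\zeta\ge0$, and with $p=2-\sqrt{\delta|\zeta|/2}$ where $\zeta<0$. The mean value of $(\sin-\frac12)^+$ is $\frac{\sqrt3}{2\pi}-\frac16>\frac1{10}$. Hence
\begin{equation}\label{eq:emit}
\int_0^\infty u_2(1,x)\d x=\delta\int_0^1\zeta^+\d t\ge\frac\delta{10}.
\end{equation}

\subsection{The kinetic solution}

\begin{proposition}\label{prop:example}
If $\epsilon$ is sufficiently small, then $u_2^\epsilon=0$ for $t\le1$.
\end{proposition}
\begin{proof}
\step1 The functions $\chi(k)$, $\chi(0)$, $\chi(0)$ and $\chi(u_4^*)$ solve the four road problems with zero inflow. By comparison, $u_1^\epsilon\ge k$, $z_1\le\bar w$ and $z_2=z_3=0$. Condition \eqref{eq:kinjunction} reads
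\[
\phi_1+\phi_2+z_1=\phi_3+\phi_4+z_4,
\]
with all $\phi_h$ evaluated at $p(t)$. For $p<1$ the left-hand side would be less than $2$ and the right-hand side greater than $2$. So $p\ge1$, road $4$ has zero inflow, and $z_4=w$. Thus
\begin{equation}\label{eq:balance}
\phi_1+\phi_2+z_1=\phi_3+w.
\end{equation}

\step2 We bound the mass in the layer on road $1$,
\[
M(t)=\int_0^\infty(u_1^\epsilon-k)\d x=Q_1^\epsilon(t)-\bar wt.
\]
By \eqref{eq:balance}, $M'=\delta\zeta+\phi_3-\phi_2$. If $\phi_3>0$, then $\phi_1=\phi_2=0$, so that $z_1\ge w\ge1$ and $\phi_3\le\bar w-w\le3\delta/2$. Therefore
\begin{equation}\label{eq:Mprime}
M'\le\delta\Bigl(\sin\frac{\theta t}\delta-\frac12+\frac32z_1\Bigr)\qquad\text{for a.e. }t\le1.
\end{equation}
On road $1$ we may take $L=4$ and $\kappa=32\epsilon$. The data are constant, so $Y_t$ is concave, and the right-hand side of \eqref{eq:z} is at most $\kappa e^{W(t)/\kappa}$ with $W(t)=\bar wt$. Hence the integral of $e^{M/\kappa}z_1$ over a time interval of length at most $\epsilon$ is bounded by $\kappa e^{\bar w\epsilon/\kappa}\le64\epsilon$. If $M\ge6\kappa$ on $[t_1,t_2]$, it follows that
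\[
\int_{t_1}^{t_2}z_1\d t\le64e^{-6}(t_2-t_1+\epsilon)\le\tfrac13(t_2-t_1+\epsilon).
\]
Then \eqref{eq:Mprime} gives $M(t_2)\le M(t_1)+2\delta^2/\theta+\epsilon$. Since $M(0)=0$, we conclude that
\[
M(t)\le\bar M=2\delta^2/\theta+193\,\epsilon\qquad\text{for }t\le1.
\]

\step3 A layer of this mass is too thin to suppress $z_1$. For $\xi\in S=[-\frac12,-\frac14]$, Duhamel's formula gives
\[
1-g_1^\epsilon(t,0,\xi)=e^{-t/\epsilon}+\frac1\epsilon\int_0^te^{-s/\epsilon}\,\mathbf 1_{\{u_1^\epsilon(t-s,\,2|\xi|s)\le\xi\}}\d s.
\]
At any time in $[0,1]$, the set $\{x\,|\,u_1^\epsilon>-\frac12\}$ has measure at most $2\bar M$. So the indicator function vanishes on a set of $\xi\in S$ of measure at most $\bar M/s$. For $s\ge8\bar M$ this is at most half of $|S|=\frac14$. Since $|F_1'|\ge\frac12$ on $S$, we obtain for a.e.\ $t\le1$
\[
z_1(t)\ge\frac12\Bigl(\frac14e^{-t/\epsilon}+\frac1{8\epsilon}\int_{\min\{t,8\bar M\}}^te^{-s/\epsilon}\d s\Bigr)\ge\frac1{16}e^{-8\bar M/\epsilon}=c_0\,\epsilon^{1/8},
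\]
with an absolute constant $c_0>0$.

If $p>3$, then $\phi_1>1$ and $\phi_3=0$. By \eqref{eq:balance} this implies $z_1<w-1\le4(\epsilon\log(1/\epsilon))^{1/4}$, which contradicts the lower bound for small $\epsilon$. Hence $p\le3$ for a.e.\ $t\le1$. Road $2$ has zero inflow, and $g_2^\epsilon=\chi(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
By \eqref{eq:emit} and Proposition~\ref{prop:example}, the error on road $2$ at time $1$ is at least $\delta/10$. All speeds are at most $10$. So this error is located in $|x|<10$, and it does not change if we set $\rho_{0,h}=0$ for $|x|>20$. The resulting data have variation at most $8+\theta$. The choice $\theta=1$ proves (i).

For (ii), let $\theta_l=2^{-l}$ and $t_1=1$. The numbers $\epsilon_l$ and $t_{l+1}\le t_l/2$ will be chosen inductively. Let $\delta_l$ and $\rho_0^l$ be the amplitude and the datum for $(\theta_l,\epsilon_l)$. We define
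\[
\rho_0(x)=\rho_0^l(x/t_l)\quad\text{for }20\,t_{l+1}<|x|<20\,t_l,\qquad\rho_0(x)=0\quad\text{for }|x|>20.
\]
On $|x|<20$, the datum $\rho_0^l$ has variation at most $\theta_l$ and lies within $C\sqrt{\delta_l}$ of a constant state which is independent of $l$. Thus $\TV(\rho_0)<\infty$ if $\sqrt{\delta_l}\le2^{-l}$.

Both models are invariant under a common dilation of $t$, $x$ and $\epsilon$. By \eqref{eq:macrocontr} and \eqref{eq:defect}, the error for $\rho_0$ at time $t_l$ with $\epsilon=t_l\epsilon_l$ is at least $t_l\delta_l/10-Ct_{l+1}$. For fixed $t_l$,
\[
\frac{t_l\delta_l}{\sqrt{\epsilon\log(1/\epsilon)}}\to\sqrt{\frac{\theta_lt_l}{128}}>0\qquad\text{as }\epsilon_l\to0.
\]
We take $\epsilon_l$ so small that the previous requirements hold and $t_l\delta_l/20\ge o(\epsilon)\sqrt{\epsilon\log(1/\epsilon)}$. Then we take $t_{l+1}$ so small that $Ct_{l+1}\le t_l\delta_l/20$.\qed

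\section{General Networks}\label{sec:net}

Consider a network with finitely many roads. Each road is a bounded interval with junctions at both ends, or a half-line with a junction at its end. Each junction has incoming and outgoing roads and carries a curve satisfying \ref{Xi}. The coupling conditions are imposed at every junction. By the finite speed of propagation, the BGK model can be solved on successive short time intervals. The contraction properties and the Lipschitz continuity in time carry over by summing over the junctions.

\begin{theorem}\label{thm:net}
Under \ref{f1} and \ref{f2}, Theorem~\ref{thm:main}(i) holds on every such network. If $\TV(\rho_0)<\infty$ and $T>0$, there is a constant $C$, depending on the network, $T$ and $\TV(\rho_0)$, such that
\[
\sup_{t\le T}\Err_\epsilon(t)\le C\sqrt{\epsilon\log(1/\epsilon)}\qquad\text{for }0<\epsilon\le\tfrac12.
\]
\end{theorem}
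\begin{proof}
It suffices to construct the limit and to prove the rate for data of bounded variation. The density argument, the identification of the limit and the uniqueness proof are local and do not change. We cannot simply iterate \eqref{eq:rate}, because the variation of $\rho(t)$ may become infinite. Instead we iterate Proposition~\ref{prop:key}.

On each road we use the normal form at the nearest junction. An increasing piece of $u$ is an interval on which $\rho$ decreases in the direction of travel. So this notion, like $\TV(\Phi(u))$, is the same from both ends of a road. Let $T_0>0$ be such that all roads have length at least $2LT_0$. Let $\|\cdot\|_R$ now denote the $L^1$--norm on the part of the network within distance $R$ of the junctions.

We prove the following statement by induction on $l$. For every $R$ there is $C$ such that, for all $t\le\min\{lT_0,T\}$ and $\nu\in\mathbb N$, there is a function $v^\nu$ with $C\nu$ increasing pieces on each road and
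\begin{equation}\label{eq:ind}
\|g^\epsilon(t)-\chi(v^\nu)\|_R\le C\bigl(\nu\,\epsilon\log(2+T/\epsilon)+1/\nu\bigr)\qquad\text{for all }\epsilon>0.
\end{equation}
For $l=0$ we take local averages of the data.

Assume the statement for some $l$ with $t_*=lT_0<T$. As in Step~3 of the proof of Theorem~\ref{thm:main}, $g^\epsilon(t)\to\chi(u(t))$ for $t\le t_*$. Moreover $\|\chi(u(t))-\chi(v^\nu)\|_R\le C/\nu$, and \eqref{eq:ind} also holds with $u(t)$ in place of $v^\nu$.

We claim that $\Lambda(u(t_*))\le C$. This is clear for $l=0$. For $l\ge1$, the limit is an entropy solution on each road, and $\|u(t+\tau)-u(t)\|_{L^1}\le\Lambda_0\tau$ with $\Lambda_0\le C(1+\TV(\rho_0))$. We average
\[
\partial_xF(u)=-\partial_tu,\qquad\partial_xF^\sharp(u)\le-\partial_tu^+
\]
over $t\in(t_*-\tau,t_*)$. The average of $F(u)$ has variation at most $\Lambda_0$. The average of $F^\sharp(u)$ has positive variation at most $\Lambda_0$, and hence total variation at most $2\Lambda_0+\max F$. Since $\Phi=2F^\sharp-F$, the claim follows as $\tau\to0$ by lower semicontinuity.

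Let $\tilde g^\epsilon$ solve the BGK model on the network with data $\chi(u(t_*))$ at time $t_*$. By the contraction property, $\|(g^\epsilon-\tilde g^\epsilon)(t)\|_R$ obeys the bound in \eqref{eq:ind} for $t_*\le t\le t_*+T_0$. Fix a junction. During this time, on its unbounded roads and on the adjacent halves of its bounded roads, $\tilde g^\epsilon$ agrees with the solution of a single junction problem. The data of that problem are $u(t_*)$, continued by zero beyond the far ends of the roads. We apply Proposition~\ref{prop:key} with $v_0$ equal to the function $v^\nu$ for the time $t_*$ and the radius $R+LT_0$, continued in the same way. Joining the resulting functions gives \eqref{eq:ind} for $l+1$.

On the unbounded roads, the region at distance more than $Lt$ from the junction is covered by Step~2 of the proof of Theorem~\ref{thm:main}. Choosing $\nu=\lceil(\epsilon\log(1/\epsilon))^{-1/2}\rceil$ completes the proof.
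\end{proof}

\section{Outlook}\label{sec:outlook}

\subsection{Small junctions and large junctions}
The example in Section~\ref{sec:example} uses four roads: one holds the layer, one carries the oscillation, and two absorb its positive and negative parts. We do not know whether the logarithm is needed at junctions with two or three roads. The factor $2^n(m+1)$ in Lemma~\ref{lem:queue} enters the constant in \eqref{eq:rate}, and we do not claim that this dependence is optimal.

\subsection{Other fluxes and coupling conditions}
Lemma~\ref{lem:weight} holds for every Lipschitz flux, but Section~\ref{sec:road} uses convexity in an essential way. The optimal rate for non-concave fluxes is not determined here. Coupling conditions with prescribed turning ratios need not be $L^1$--contractive, and they are also outside the scope of our argument.

\end{document}
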